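\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathcal{H}}
\begin{document}
\title{A sign-alternating class number relation in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether class numbers can have automorphic generating series
when the underlying representation has several independent invariants,
so that the theory of Sato and Shintani does not apply. We give a
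positive answer for integral operators that are self-adjoint with
respect to an indefinite form, a family which includes binary quartic
forms. The operators with real spectrum fill several disjoint domains.
If their classes are counted with the alternating sign found by
Fyodorov, Wei and Zirnbauer, under a congruence condition that ensures
irreducibility, then the generating series is a holomorphic modular
form. This holds in every dimension and signature. It yields
asymptotic formulas for each individual value of $\Tr R^2$, with
errors close to the square root of the main term.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

The class numbers of definite binary quadratic forms obey exact
relations, going back to Kronecker and Hurwitz, which are explained by
the modular behavior of their generating series \cite{zagier}. Sato
and Shintani \cite{ss} showed that an analytic structure of a similar
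kind, a zeta function with a functional equation, is present for
prehomogeneous vector spaces. Binary cubic forms are the best known
example.

Much of present-day arithmetic statistics lies outside that theory.
Binary quartic forms have two independent invariants. More generally,
an operator $R$ that is self-adjoint for a quadratic form in $n$
variables has all the coefficients of its characteristic polynomial as
invariants. The integral classes of such objects govern 2-Selmer groups
of elliptic and hyperelliptic curves \cite{bs,bg} and 2-torsion in the
class groups of monogenic fields \cite{siad}. They have been counted by
the geometry of numbers. This gives averages over all invariants of
bounded height, and for quartic forms it has been pushed to secondary
terms \cite{st}. It gives neither a functional equation nor a formula
in which an invariant is held fixed. To our knowledge no analogue of
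the classical class number relations has been available here for
indefinite forms in $n\ge3$ variables.

The obstacle is easy to describe. The natural series is
$\sum\e^{\pi\ii\tau\Tr R^2}$, summed over classes. When the form is
indefinite, so is $\Tr R^2$, and the series diverges. Convergence is
restored by keeping only the operators with real spectrum. These fill
a region with a curved boundary, however, and Poisson summation does
not respect such a restriction. For polyhedral regions there is a well
developed theory of indefinite theta series
\cite{hecke,zwegers,abmp,wr,fk}, whose sums are as a rule only mock
modular. The region of real spectrum is not polyhedral once $n\ge3$.

The same region occurs in the theory of disordered electrons, as a
domain of integration for the Gaussian $\e^{-\Tr R^2}$. Fyodorov, Wei
and Zirnbauer \cite{fwz} discovered that its boundary becomes harmless
when its pieces are weighted with alternating signs; see \cite{mz} for
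other groups. We carry this idea over from integrals to sums.

\subsection{Statement of result}\label{sect:result}

Let $B$ be a non-degenerate symmetric bilinear form on $\Q^n$,
$n\ge3$, of signature $(p,q)$ with $p,q\ge1$. Let $r$ be its Witt
index over $\Q$, and let $G\simeq\mathrm{O}_{p,q}$ be its real
orthogonal group. The group acts by conjugation on the space $V$ of
traceless $B$-self-adjoint operators, which has dimension
\[
   d=\tfrac12(n-1)(n+2)
\]
and carries the invariant quadratic form $Q(R)=\Tr R^2$. Fix a lattice
$L\subset V(\Q)$ with $Q(L)\subset\Z$, and an arithmetic subgroup
$\Gamma\subset G$ which contains $-1$ and preserves $L$.

Suppose that $R$ has distinct real eigenvalues. An eigenvalue is called
space-like ($\bullet$) or time-like ($\circ$) according to whether $B$
is positive or negative on its eigenline. Listing the eigenvalues in
decreasing order gives a word $\sigma$ in these two symbols, and the
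sign function of \cite{fwz} is
\begin{equation}\label{eq:sgn}
   \sgn(R)=\sgn(\sigma)
   =\prod_{\lambda\ \text{space-like}}\ \prod_{\mu\ \text{time-like}}
   \sign(\lambda-\mu)\;.
\end{equation}
We put $\sgn(R)=0$ if $R$ has a non-real eigenvalue.

A function $w:L\to\mathbb{C}$ is called \emph{admissible} if it is
$\Gamma$-invariant, is periodic modulo $NL$ for some $N\geq1$, and
vanishes unless the characteristic polynomial of $R$ is irreducible
over $\Q$. The basic example is the indicator function of
irreducibility modulo a fixed prime. For admissible $w$ and an
invariant polynomial $P$ on $V$, define the signed class number
\[
   a_P(m)=\sum_{R\in\Gamma\backslash L,\ \Tr R^2=m}
   w(R)\,\sgn(R)\,P(R)\;.
\]
We shall see that this is a finite sum. Call $P$ \emph{harmonic} if it
is annihilated by the Laplacian $\square$ of $Q$.

\begin{thm}\label{thm:1}
Let $w$ be admissible and let $P$ be invariant, harmonic and
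homogeneous of degree $\nu$. Then
\[
   \Theta_P(\tau)=\sum_{m\ge1}a_P(m)\,\e^{\pi\ii m\tau}
\]
is a holomorphic modular form of weight $d/2+\nu$, on a congruence
subgroup which depends only on $L$ and $N$. If $\nu>0$, it is a cusp
form.
\end{thm}

\begin{rem}
No non-holomorphic completion is needed. By Hecke's Mellin transform
argument, $\sum a_P(m)m^{-s}$ therefore continues meromorphically to
$\mathbb{C}$, with at most a simple pole at $s=d/2$ and no pole if
$\nu>0$. It satisfies a functional equation $s\mapsto d/2+\nu-s$,
relating it to the Dirichlet series of $\Theta_P(-1/\tau)$.
\end{rem}

To describe the size of $a_1(m)$, let $X$ be the symmetric space of $G$
and let $\mathrm{Gr}$ be the Grassmannian of $p$-planes in Euclidean
$\R^n$. Give both the metric $|\Tr Y^2|$ on Lie algebra elements $Y$,
and set
\[
   \kappa=\frac{\vol(\Gamma\backslash X)}{\vol(\mathrm{Gr})}
   \sum_\sigma\sgn(\sigma)\;,\qquad
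   \mathfrak{S}(m)=\lim_{M}\,M^{1-d}
   \sum_{\substack{R\in L/ML\\ Q(R)\equiv m\ (M)}}w(R)\;.
\]
Here $M$ runs through the factorials, so that $\mathfrak S$ is the
usual singular series. The sum over $\sigma$ is a Gaussian binomial
coefficient at $-1$. It equals
$\binom{\lfloor n/2\rfloor}{\lfloor p/2\rfloor}$ if $pq$ is even and
zero otherwise. Let $\det L$ be the Gram determinant of $L$ for the
form $\Tr RR'$.

\begin{thm}\label{thm:2}
Assume $n-2r\ge2$, which is the case whenever $|p-q|\ge2$. Then, for
admissible $w$ and every $m\ge1$,
\begin{equation}\label{eq:main}
   a_1(m)=\kappa\;\frac{\pi^{d/2}}{(d/2-1)!}\;
   \frac{\mathfrak{S}(m)}{\sqrt{|\det L|}}\;m^{d/2-1}+O(m^{d/4})\;.
\end{equation}
The error term is the $m$-th coefficient of a cusp form.
\end{thm}

The weights $P$ also tell us how the spectra are distributed. For an
invariant polynomial $F$, that is, a symmetric polynomial in the
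eigenvalues, let $\langle F\rangle$ be its mean over the sphere of
traceless real symmetric matrices $S$ with $\Tr S^2=1$. This is the
fixed-trace Gaussian Orthogonal Ensemble.

\begin{cor}\label{cor:1}
For every $B$, admissible $w$ and invariant polynomial $F$,
\[
   \sum_{R\in\Gamma\backslash L,\ \Tr R^2=m}
   w(R)\,\sgn(R)\,F(R/\sqrt m)=\langle F\rangle\,a_1(m)+O(m^{d/4})\;.
\]
\end{cor}

\begin{rem}
Apart from the factor $\kappa$, the main term of \eqref{eq:main} has
the Hardy--Littlewood shape for a \emph{definite} form in $d$
variables. By Harder's Gauss--Bonnet theorem \cite{harder}, $\kappa$ is
the absolute value of the Euler characteristic of $\Gamma/\{\pm1\}$.
For $d$ even, Deligne's bound \cite{deligne} improves both error terms
to $O(m^{d/4-1/2+\varepsilon})$, which is essentially the square root
of $m^{d/2-1}$. If $p$ and $q$ are both odd and $n-2r\ge 2$, then
$\Theta_1$ is itself a cusp form.

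The limits of these results should be stated. They answer the
structural question raised above, which is not a named conjecture, for
the \emph{signed} class numbers. We prove nothing exact about the
unsigned ones. We do not remove the admissibility condition. For
$n-2r\le1$ we prove modularity and Cor.~\ref{cor:1}, but we do not
identify the Eisenstein part of $\Theta_1$.

From \cite{fwz} we take the sign \eqref{eq:sgn} and the way to exploit
it: use the Jacobian $\prod(\lambda-\mu)$ without its absolute value,
differentiate in a parameter, and dispose of the derivative by Stokes'
theorem. The test function which implements this is a pullback of the
form of Kudla and Millson \cite{km}, equivalently of the Thom form of
Mathai and Quillen \cite{mq,bran}, and $\Theta_1$ is a period of their
theta series over a cycle which is in general non-compact. Such forms
were used to produce Gaussian orbital integrals, for a different group
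action, in \cite{msy}. Our treatment of the cusps follows the method
of \cite{bs,bg}. The properties we need of the test function and of
the cusps are proved below.
\end{rem}

Sect.~\ref{sect:background} explains the arithmetic meaning of
$a_P(m)$, and Sect.~\ref{sect:basics} collects the facts on modular
forms that we quote. Sect.~\ref{sect:1,1} shows the mechanism for
$p=q=1$, where one substitution suffices. The proofs are in
Sect.~\ref{sect:p,q}.

\section{Background}\label{sect:background}

Let $\Lambda\subset\Q^n$ be a lattice on which $B$ is integral, let
$\Gamma=\mathrm{O}(\Lambda)$, and let $L$ consist of the elements of
$V$ that preserve $\Lambda$. Suppose that $R\in L$ has an irreducible
characteristic polynomial with real roots. Then $\Q^n$ becomes a
totally real field $\Q(\theta)$, on which $R$ acts as multiplication by
an algebraic integer $\theta$. The lattice $\Lambda$ is a fractional
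ideal of $\Z[\theta]$, and $B(x,y)=\mathrm{tr}(\alpha xy)$ for some
$\alpha$ in the field. If $\Lambda$ is unimodular and $\Z[\theta]$ is
maximal, then $\alpha\Lambda^2$ is the inverse different. Thus the
classes of operators are a refinement of the square roots of the
different in the class group. A conjugate of $\theta$ is space-like
exactly when the corresponding conjugate of $\alpha$ is positive. So
$a_P(m)$ is a sum over totally real algebraic integers of degree $n$
with $\mathrm{tr}\,\theta=0$ and $\mathrm{tr}\,\theta^2=m$, and
$\sgn(R)$ depends on the signature of $\alpha$.

Admissible functions are plentiful. Let $\ell$ be a prime not dividing
$2n\det\Lambda$. The forms $\mathrm{tr}(\alpha xy)$ on
$\mathbb{F}_{\ell^n}$ represent both isometry classes over
$\mathbb{F}_\ell$, and multiplication by a traceless generator is
self-adjoint for each of them. Hence the indicator function $w$ of
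irreducibility modulo $\ell$ is not zero. The mean value of
$\mathfrak{S}(m)$ is the mean value of $w$, and $\mathfrak S$ is
bounded because $d\ge5$. So for $pq$ even the main term of
\eqref{eq:main} dominates for a positive proportion of all $m$.

For $n=3$, take $B$ to be the discriminant on binary quadratic forms.
Evaluating $B(v,Rv)$ on the squares $v$ of linear forms identifies $V$
with the space of binary quartic forms. Then $Q$ is a multiple of the
classical invariant $I$, and the characteristic polynomial is the
resolvent cubic up to scaling. A quartic with real resolvent roots has
a real zero exactly when the time-like eigenvalue lies between the
other two. The words $\bullet\bullet\circ$ and $\circ\bullet\bullet$
thus belong to definite quartics, and $\bullet\circ\bullet$ to quartics
with four real roots. Thm.~\ref{thm:1} says that the number of
$\mathrm{GL}_2(\Z)$-classes of the first kind minus that of the second
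kind, counted with $w$ and with $I$ fixed, is a Fourier coefficient of
a modular form of weight $5/2$.

\section{Basics on theta series and modular forms}\label{sect:basics}

Choose a real basis in which $B$ has the matrix
$s=\mathrm{diag}(\mathrm{Id}_p,-\mathrm{Id}_q)$. Then
$V(\R)=V_+\oplus V_-$, with
\[
   R=R_++R_-\;,\qquad
   R_+=\begin{pmatrix}S_1&0\\0&S_2\end{pmatrix},\qquad
   R_-=\begin{pmatrix}0&Z\\-Z^{\mathrm t}&0\end{pmatrix},
\]
where $S_1$ and $S_2$ are symmetric. With
$\|R\|^2=\Tr RR^{\mathrm t}$ we have $Q(R)=\|R_+\|^2-\|R_-\|^2$, and
$\dim V_-=pq$. Let $K=\mathrm{O}_p\times\mathrm{O}_q$, so that
$X=G/K$. The Haar measure $dg$ is the product of the Riemannian volume
on $X$ and the probability measure on $K$.

Let $\Delta$ be the Laplacian of $V_+$. We use the Hermite map
$\He=\e^{-\Delta/8\pi}$ on polynomials. It commutes with derivatives.
If $l$ is a linear function and $\partial_l$ is the derivative along
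its gradient, then
\begin{equation}\label{eq:hermite}
   \He(lF)=\Big(l-\frac{\partial_l}{4\pi}\Big)\He F\;.
\end{equation}

Let $U$ be a homogeneous polynomial of degree $pq+\nu$ on $V_+$, and
put $\phi(R)=(\He U)(R_+)\,\e^{-\pi\|R\|^2}$. For $\tau=x+\ii y$ and a
periodic function $w$ on $L$, form Siegel's theta series
\begin{equation}\label{eq:siegel}
   \theta(\tau,g)=y^{-\nu/2}\sum_{R\in L}w(R)\,\e^{\pi\ii xQ(R)}\,
   \phi(\sqrt y\,g^{-1}Rg)\;.
\end{equation}
It transforms in $\tau$ like a modular form of weight $d/2+\nu$, under
a congruence subgroup that depends only on $L$ and $N$. For odd $d$,
the multiplier is that of the appropriate power of Jacobi's theta
function. This is \cite[Thm.~4.1]{borcherds}, applied to the even
lattice $2NL$. The series treated there has weight
$(\frac12(d-pq)+pq+\nu,\frac12pq)$, and \eqref{eq:siegel} is that
series multiplied by $y^{pq/2}$.

Now let $\Theta$ be a holomorphic function on the upper half-plane with
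such a transformation law, of weight $k$. We need three standard facts
\cite{miyake,rankin}.
\begin{enumerate}
\item[(a)] If $\Theta=O(y^{-A})$ as $y\to0$, uniformly in $x$, then
$\Theta$ is holomorphic at the cusps. If $A<k$, it is a cusp form.
\item[(b)] A cusp form is $O(y^{-k/2})$, and its $m$-th coefficient is
$O(m^{k/2})$.
\item[(c)] For $k>2$, a modular form is the sum of a cusp form and a
linear combination of absolutely convergent Eisenstein series.
\end{enumerate}

We put (c) into a convenient form. Assume that $\Theta$ has period $2$
and vanishes at $\ii\infty$. Each term of an Eisenstein series is
either constant or a multiple of $(-\ii(\tau-x))^{-k}$ with $x\in\Q$.
Hence the Eisenstein part of $\Theta$ is
$\sum_{x\in\Q}c(x)(-\ii(\tau-x))^{-k}$. By (b) and dominated
convergence,
\begin{equation}\label{eq:cx}
   c(x)=\lim_{y\to0}y^k\,\Theta(x+\ii y)\;.
\end{equation}
Lipschitz's formula
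$\sum_{j\in\Z}(-\ii(\tau+2j))^{-k}
=\frac{\pi^k}{(k-1)!}\sum_{m\ge1}m^{k-1}\e^{\pi\ii m\tau}$
then shows that the $m$-th coefficient of the Eisenstein part is
\begin{equation}\label{eq:eis}
   \frac{\pi^k\,m^{k-1}}{(k-1)!}
   \sum_{x\in\Q/2\Z}c(x)\,\e^{-\pi\ii mx}\;.
\end{equation}

\section{The case of $\mathrm{O}_{1,1}$}\label{sect:1,1}

The function $\sgn(R)\,\e^{-\pi Q(R)}$ is discontinuous and does not
decay, so it cannot be inserted into \eqref{eq:siegel}. Our plan is to
write it as the integral over $G$ of a function that can. For $p=q=1$,
let
\[
   R=\begin{pmatrix}t&z\\-z&-t\end{pmatrix},\qquad
   \xi=t-z\;,\quad\eta=t+z\;.
\]
Then $Q=2\xi\eta$ and $\sgn(R)=\frac12(\sign\xi+\sign\eta)$ for
$\xi\eta\neq 0$. The difference of the diagonal entries is $\xi+\eta$,
and we take
\[
   \varphi(R)=\sqrt2\,(\xi+\eta)\,\e^{-\pi(\xi^2+\eta^2)}\;.
\]
A boost of rapidity $\beta$ multiplies $\xi$ by $\e^{-2\beta}$ and
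$\eta$ by $\e^{2\beta}$. The volume element of $X$ is
$\sqrt2\,d\beta$. As in \cite[Sect.~4.4]{fwz}, substitute
$\zeta=\eta\,\e^{2\beta}-\xi\,\e^{-2\beta}$. This gives
\[
   \int_G\varphi(g^{-1}Rg)\,dg
   =\e^{-2\pi\xi\eta}
   \int_{-\infty\cdot\sign\xi}^{+\infty\cdot\sign\eta}
   \e^{-\pi\zeta^2}d\zeta=\sgn(R)\,\e^{-\pi Q(R)}\;.
\]
On the two domains of real spectrum, $\zeta$ crosses the line in
opposite directions. When the spectrum is not real, $\zeta$ returns to
where it started and the integral vanishes. Summed over a lattice
modulo units, this identity leads to Hecke's theta series of weight one
\cite{hecke}. We now prove it for all $p$ and $q$.

\section{The general case of $\mathrm{O}_{p,q}$}\label{sect:p,q}

\subsection{The test function}\label{sect:test}

For $i\le p<j$, the matrices $(E_{ij}+E_{ji})/\sqrt2$ form an
orthonormal basis $Y_a$ of the tangent space of $X$ at the base point.
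The matrices $(E_{ij}-E_{ji})/\sqrt2$ form an orthonormal basis of
$V_-$. Let $\rho_b$ be the corresponding coordinates of $R_-$, and let
$A_{ba}(R_+)$ be the $b$-th coordinate of $[R_+,Y_a]\in V_-$. Thus $A$
is the matrix of $Z\mapsto S_1Z-ZS_2$, and
\[
   D(R_+):=\det A=\prod(\lambda-\mu)\;,
\]
where $\lambda$ and $\mu$ run over the eigenvalues of $S_1$ and $S_2$.
This is a $K$-invariant polynomial of degree $pq$. For $P$ as in
Thm.~\ref{thm:1}, define
\[
   \varphi_P(R)=2^{pq/2}\,\He(P|_{V_+}D)(R_+)\;\e^{-\pi\|R\|^2}\;.
\]

We first check that orbital integrals converge. Let $R$ have distinct
eigenvalues. Its eigenvectors $v_j\in\mathbb{C}^n$ are $B$-orthogonal
and can be normalized by $B(v_j,v_j)=1$. The spectral projector
$v_jv_j^{\mathrm t}s$ is a polynomial of degree $n-1$ in $R$, and its
conjugate by $g$ has norm $|g^{-1}v_j|^2$. Therefore
\begin{equation}\label{eq:proper}
   \|g\|^2=\|g^{-1}\|^2\ll(1+\|g^{-1}Rg\|)^{n-1}\;,
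\end{equation}
locally uniformly in $R$. The volume of $\{\|g\|\le T\}$ grows
polynomially in $T$. So for a Schwartz function $\phi$, the integral
$\int_G\phi(g^{-1}Rg)\,dg$ converges and may be differentiated in $R$
under the integral sign.

\subsection{Computation of the orbital integral}\label{sect:orbital}

\begin{lem}\label{lem:orbital}
If $R\in V(\R)$ has distinct eigenvalues, then
\[
   \int_G\varphi_P(g^{-1}Rg)\,dg=\sgn(R)\,P(R)\,\e^{-\pi Q(R)}\;.
\]
\end{lem}

\begin{proof}
We begin with $P=1$. Put $\gamma=\e^{-2\pi\|R_-\|^2}$ and
$u=\gamma\,\He D$. Since $\varphi_1=2^{pq/2}\e^{-\pi Q}u$, we must show
that
\[
   J(t):=\int_Gu(t\,g^{-1}Rg)\,dg
\]
equals $2^{-pq/2}\sgn(R)$ at $t=1$.

\emph{Step 1: $J$ does not depend on $t>0$.} Let $\mathcal{L}_a$ be the
derivative along the flow $R\mapsto\e^{-tY_a}R\,\e^{tY_a}$. For
$S\in V_+$ we have
\[
   \Tr([R_-,Y_a]S)=-\Tr(R_-[S,Y_a])=\sum_b\rho_bA_{ba}(S)\;,
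\]
and hence
\[
   \mathcal{L}_a=\sum_b\Big(A_{ba}\frac{\partial}{\partial\rho_b}
   +\rho_b\,\partial_{A_{ba}}\Big)\;.
\]
By \eqref{eq:hermite}, for any polynomial $F$ on $V_+$,
\[
   \mathcal{L}_a(\gamma\,\He F)
   =-4\pi\gamma\sum_b\rho_b\,\He(A_{ba}F)\;.
\]
Let $C_{ca}$ be the cofactors of $A$, so that
$\sum_aA_{ba}C_{ca}=\delta_{bc}D$. Set
$\psi_a=\gamma\sum_c\rho_c\,\He C_{ca}$. Using
$\mathcal{L}_a\rho_c=A_{ca}$, we obtain
\[
   \sum_a\mathcal{L}_a\psi_a
   =\gamma\sum_{a,c}A_{ca}\,\He C_{ca}
   -4\pi\|R_-\|^2\,\gamma\,\He D\;.
\]
The differential of $\He D$ is $\sum_{a,c}(\He C_{ca})\,dA_{ca}$, and
the $A_{ca}$ are linear. The right-hand side is therefore the
derivative of $u(tR)$ at $t=1$. It follows that
\[
   tJ'(t)=\sum_a\int_G(\mathcal{L}_a\psi_a)(t\,g^{-1}Rg)\,dg\;.
\]
Each $\psi_a$ is $\e^{\pi Q}$ times a Schwartz function, and $Q$ is
constant on the orbit. So the integrals converge, and each vanishes by
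the right invariance of $dg$.

\emph{Step 2: the limit $t\to\infty$.} The integrand depends only on
$gK\in X$. For $t\ge1$ we have
$|\He D(tR_+)|\ll t^{pq}(1+\|R_+\|)^{pq}$, and
$t^{-pq}\He D(tR_+)\to D(R_+)$. On the orbit,
$\|R_+\|^2=Q(R)+\|R_-\|^2$. By \eqref{eq:proper}, the function
$\|(g^{-1}Rg)_-\|$ is thus proper on $X$, and the complement of any
neighborhood of its zeros contributes nothing in the limit.

A zero is an $R$-invariant $p$-plane on which $B$ is positive. At a
zero, $g^{-1}Rg$ is a symmetric matrix. If $R$ has a non-real
eigenvalue there is thus no zero, and $J=0$. If the spectrum is real
there is exactly one, the span of the space-like eigenvectors. We may
then assume that $R$ is diagonal and that the zero is the base point.
There the differential of $(g^{-1}Rg)_-$ is $A$, and $D(R)\ne0$.
Laplace's method gives
\[
   J=D(R)\int_{\R^{pq}}\e^{-2\pi|AY|^2}dY
   =2^{-pq/2}\,\frac{D(R)}{|D(R)|}=2^{-pq/2}\sgn(R)\;.
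\]

\emph{Step 3: polynomial weights.} Let $\nabla$ be the gradient with
respect to $Q$, and consider the vector of commuting operators
$\mathbf{a}=\frac12(R-\nabla/2\pi)$. Then $P(\mathbf{a})$ is a
$G$-invariant differential operator. From
$\e^{\pi Q}\,\mathbf{a}\,\e^{-\pi Q}=R-\nabla/4\pi
=\e^{-\square/8\pi}R\,\e^{\square/8\pi}$ and $\square P=0$ we get
\[
   P(\mathbf{a})\,\e^{-\pi Q}=P\,\e^{-\pi Q}\;.
\]
On functions of the form $(\He F)(R_+)\,\e^{-\pi\|R\|^2}$, the
$V_+$-components of $\mathbf{a}$ multiply $F$ by the coordinates, by
\eqref{eq:hermite}. The $V_-$-components are
$\frac12(\rho_b+\frac{1}{2\pi}\partial/\partial\rho_b)$ and give zero.
Thus $P(\mathbf{a})\varphi_1=\varphi_P$. Now apply $P(\mathbf{a})$ to
the identity for $P=1$. Since $\sgn$ is locally constant on the
operators with distinct eigenvalues, the lemma follows.
\end{proof}

\subsection{Control of the cusps}\label{sect:cusps}

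Let $\mathcal{N}(g,H)$ be the number of $R\in L$ with irreducible
characteristic polynomial and $\|g^{-1}Rg\|\le H$.

\begin{lem}\label{lem:cusp}
For $H\ge2$,
\[
   \int_{\Gamma\backslash G}\mathcal{N}(g,H)\,dg\ll H^d(\log H)^r\;.
\]
If $n-2r\ge2$, then $\sup_{H\ge2}H^{-d}\mathcal{N}(g,H)$ is integrable
over $\Gamma\backslash G$.
\end{lem}

\begin{proof}
For $r=0$ the quotient is compact and there is nothing to prove.
Otherwise, choose a rational basis $e_1,\dots,e_n$ adapted to a Witt
decomposition, with $e_a$ dual to $e_{n+1-a}$ for $a\le r$. Consider
the elements $h=\mathrm{diag}(u_1,\dots,u_n)$ of $G$ with
\[
   u_1\ge\dots\ge u_n\;,\qquad u_au_{n+1-a}=1\;,\qquad
   u_{r+1}=\dots=u_{n-r}=1\;.
\]
Reduction theory \cite{borel} covers $\Gamma\backslash G$ by finitely
many rational translates $g_i$ of a Siegel set. Each point of these has
the form $g=g_ihc$, with $h$ as above and $c$ in a fixed compact set.
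For $F\ge0$, the integral of $F$ over $\Gamma\backslash G$ is at most a
constant times
\[
   \sum_i\int\sup_cF(g_ihc)\;\frac{1}{\delta(h)}
   \prod_{a\le r}\frac{du_a}{u_a}\;,\qquad
   \delta(h)=\prod_{a<b,\ a+b\le n}u_au_b\;.
\]
The expression for $\delta$ holds because the Lie algebra of $G$ is the
exterior square of $\R^n$.

If $R$ is counted by $\mathcal{N}(g_ihc,H)$, then $R'=g_i^{-1}Rg_i$
lies in a fixed lattice, and $|R'_{ab}|\ll Hu_a/u_b$. Were
$u_j/u_{j+1}$ larger than a suitable multiple of $H$, all entries with
$a>j\ge b$ would vanish. Then $R'$ would preserve the span of
$e_1,\dots,e_j$, contrary to irreducibility. So $\mathcal{N}=0$ unless
\begin{equation}\label{eq:gaps}
   u_j/u_{j+1}\ll H\qquad(1\le j<n)\;.
\end{equation}

The weights of $h$ on $V$ are the products $u_au_b$ with $a\le b$, with
one trivial weight removed. Those with $a+b=n+1$ are trivial. The
others come in pairs $\chi,\chi^{-1}$, where $\chi=u_au_b\ge1$ and
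$a+b\le n$. The weight spaces are rational, so each pair contributes a
factor $\ll H\chi\max(1,H/\chi)=H^2\max(1,\chi/H)$ to the number of
lattice points. Dividing by $\delta$ and writing $u_b=1/u_j$ with
$j=n+1-b$, we find
\begin{equation}\label{eq:count}
   \frac{\mathcal{N}(g_ihc,H)}{\delta(h)}\ll H^d\prod_{a\le n/2}
   \frac{\max(1,u_a^2/H)}{\prod_{j=a+1}^{n-a}\min(u_a/u_j,H)}\;.
\end{equation}
By \eqref{eq:gaps} and the ordering of the $u_j$,
\begin{equation}\label{eq:tele}
   u_a^2=\prod_{j=a+1}^{n+1-a}\frac{u_{j-1}}{u_j}
   \ll H\prod_{j=a+1}^{n-a}\min(u_a/u_j,H)\;.
\end{equation}
Every factor in \eqref{eq:count} is therefore bounded. The region
\eqref{eq:gaps} has measure $\ll(\log H)^r$, and the first claim
follows.

If $n-2r\ge2$, then $u_{r+1}=u_{r+2}=1$ and $r+2\le n-1$. For $a=1$ we
may then omit the factor $j=r+2$ on the right of \eqref{eq:tele}. This
gains $\min(u_1,H)$ in \eqref{eq:count}. Since $u_1\ll H^r$ by
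\eqref{eq:gaps}, we get $\mathcal{N}/\delta\ll H^du_1^{-1/r}$,
uniformly in $H$. The function $u_1^{-1/r}$ is integrable over
$u_1\ge\dots\ge u_r\ge1$, which proves the second claim.
\end{proof}

\subsection{Modularity}\label{sect:modularity}

Let $R$ have an irreducible characteristic polynomial. Its rational
commutant is the field $\Q[R]$, which consists of self-adjoint
operators. An isometry in this field has square one. So the stabilizer
of $R$ in $\Gamma$ is $\{\pm1\}$.

If moreover $R$ has real spectrum and $Q(R)\le T$, then some
$g_0^{-1}Rg_0$ is diagonal and has norm at most $\sqrt T$. Hence
$\|g^{-1}Rg\|\le2\sqrt T$ for $g$ in a translate of a fixed
neighborhood of the identity. Unfolding the integral in
Lemma~\ref{lem:cusp}, we see that the number of classes of such $R$ is
$O(T^{d/2+\varepsilon})$. In particular, $a_P(m)$ is a finite sum.
Since $|P(R)|\ll Q(R)^{\nu/2}$ for real spectrum, $\Theta_P$ is
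holomorphic and
\begin{equation}\label{eq:growth}
   \Theta_P(x+\ii y)=O(y^{-(d+\nu)/2-\varepsilon})\qquad(y\to0)\;.
\end{equation}

Let $\theta(\tau,g)$ be the series \eqref{eq:siegel} with
$\phi=\varphi_P$ and our admissible $w$. Any Schwartz function is
bounded by a constant times
$\sum_{j\ge0}2^{-j(d+1)}\mathbf{1}_{\|R\|\le2^{j+1}}$. By
Lemma~\ref{lem:cusp}, the series can therefore be integrated term by
term over $\Gamma\backslash G$. Unfolding and using
Lemma~\ref{lem:orbital} gives
\begin{align}
   2\int_{\Gamma\backslash G}\theta(\tau,g)\,dg
   &=y^{-\nu/2}\sum_{R\in\Gamma\backslash L}w(R)\,\e^{\pi\ii xQ(R)}
   \int_G\varphi_P(\sqrt y\,g^{-1}Rg)\,dg\notag\\
   &=\Theta_P(\tau)\;.\label{eq:period}
\end{align}
So $\Theta_P$ inherits the transformation law of $\theta$. By
\eqref{eq:growth} and fact (a), it is a modular form. For $\nu>0$ and
small $\varepsilon$, the exponent $(d+\nu)/2+\varepsilon$ is less than
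the weight $d/2+\nu$, so it is a cusp form. This proves
Thm.~\ref{thm:1}.

For Cor.~\ref{cor:1}, write $F$ as a sum of terms $Q^jP$ with $P$
harmonic and homogeneous. The decomposition is unique, so each $P$ is
invariant. If $P$ has degree $\nu>0$, its term contributes
$m^{-\nu/2}a_P(m)=O(m^{d/4})$, by Thm.~\ref{thm:1} and fact (b). The
complexification of $(V,Q)$ is also that of the traceless real
symmetric matrices. On their unit sphere, harmonic polynomials of
positive degree have mean zero. The constant $P$'s therefore add up to
$\langle F\rangle$, and the corollary follows.

\subsection{The Eisenstein part}\label{sect:eisenstein}

Assume $n-2r\ge2$ and take $P=1$, so that $k=d/2>2$. We compute the
limit \eqref{eq:cx} from \eqref{eq:period}. For $x\in\Q$, the function
$w(R)\,\e^{\pi\ii xQ(R)}$ is periodic on $L$. Let $\mathcal{G}(x)$ be
its mean value. For fixed $g$, the quantity
$y^{d/2}\theta(x+\ii y,g)$ is a Riemann sum, and it tends to
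$\mathcal{G}(x)\,|\det L|^{-1/2}\int_{V(\R)}\varphi_1$. The second part
of Lemma~\ref{lem:cusp} provides an integrable majorant. Since
$2\vol(\Gamma\backslash G)=\vol(\Gamma\backslash X)$, we conclude that
\begin{equation}\label{eq:cx2}
   c(x)=\frac{\vol(\Gamma\backslash X)}{\sqrt{|\det L|}}\;
   \mathcal{G}(x)\int_{V(\R)}\varphi_1(R)\,dR\;.
\end{equation}

It remains to evaluate the integral. Let $\mathbb{E}$ denote the mean
for the standard Gaussian measure on $V_+$. Then
\[
   \int_{V(\R)}\varphi_1=2^{pq/2}\,(\e^{\Delta/8\pi}D)(0)
   =(2\pi)^{-pq/2}\,\mathbb{E}D\;.
\]
Consider the map $(o,S)\mapsto oSo^{-1}$ from
$\mathrm{O}_n\times_KV_+$ to the traceless real symmetric matrices. Its
Jacobian is $|D(S)|$. A generic matrix has one preimage for each choice
of $p$ of its eigenvalues, that is, for each word $\sigma$. At that
preimage, $D$ has the sign $\sgn(\sigma)$. Integrating the sum of these
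signs against the standard Gaussian measure gives
\[
   \sum_\sigma\sgn(\sigma)
   =\vol(\mathrm{Gr})\,(2\pi)^{-pq/2}\,\mathbb{E}D\;.
\]
Thus \eqref{eq:cx2} reads
$c(x)=\kappa\,|\det L|^{-1/2}\mathcal{G}(x)$.

Finally, by the orthogonality of characters, the sum of
$\mathcal{G}(x)\,\e^{-\pi\ii mx}$ over $x\in\frac2M\Z/2\Z$ is $M$ times
the mean value of $w\cdot\mathbf{1}_{Q\equiv m\,(M)}$. This tends to
$\mathfrak{S}(m)$. Hence \eqref{eq:eis} is the main term of
\eqref{eq:main}. By fact (c) the remainder is a coefficient of a cusp
form, and by fact (b) it is $O(m^{d/4})$. This proves
Thm.~\ref{thm:2}.

\end{document}
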